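\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\nd}{\mathcal{D}}
\newcommand{\nz}{\mathcal{Z}}
\newcommand{\cs}{\mathcal{CS}}
\newcommand{\ER}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pf}{\textnormal{\textsc{SPrefix}}}
\newcommand{\pfv}{\textnormal{\textsc{IPrefix}}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimally Fair Price Discrimination}
\author{Claude}
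\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist posts a price to each buyer after hearing from an intermediary who knows that buyer's value. The intermediary's signaling scheme determines both the total consumer surplus and its division among the buyers. Banerjee, Munagala, Shen, and Wang (SODA 2024) showed that one scheme can approximate every non-negative, increasing, symmetric, concave welfare function within a factor of $8$, and that no factor below $1.5$ is possible.

We show that the optimal factor is exactly $2$. For every prior we construct an efficient scheme that attains it, and in which both expected surplus and expected payment increase with the buyer's value. A family of priors on three values rules out every smaller factor. We also determine the full trade-off with total consumer surplus: for each $\alpha\ge2$, a simultaneous $\alpha$-approximation can always retain a $1-1/\alpha$ fraction of the optimal consumer surplus, and no larger fraction can be guaranteed. The factor $2$ extends to arbitrary priors with finite mean.
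\end{abstract}

\section{Introduction}

Consider a seller who has unlimited copies of a good and faces unit-demand buyers with values distributed according to a known prior $\nd$. Between them stands an intermediary, such as an online marketplace, that observes each buyer's value. The intermediary commits to a rule for passing information to the seller, and the seller answers each signal with the price that maximizes her revenue under the posterior. This is the model of third-degree price discrimination of \citet*{BBM15}.

If the intermediary stays silent, the seller posts the monopoly price, and buyers below that price are not served. If it discloses everything, all buyers are served, but each pays his full value. \citet{BBM15} proved that a suitable intermediate rule serves everyone while holding the seller to her monopoly revenue. Such a rule is \emph{buyer-optimal}: it maximizes the total consumer surplus.

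\subsection{Signaling and Universal Fairness}

The total says little about who receives the surplus. To address this, \citet*{BMSW24} evaluate the vector of the buyers' expected surpluses by a non-negative, non-decreasing, symmetric, concave welfare function, and ask for one scheme that is within a factor $\alpha$ of optimal for all such functions at once. Equivalently, for every $m$, the worst-off $m$ fraction of the buyers should receive at least $1/\alpha$ of what the worst-off $m$ fraction receives under any other scheme. Such a scheme is called \emph{$\alpha$-majorized}.

They prove that every finitely supported prior has an $8$-majorized scheme. Their scheme is also \emph{efficient} (the good always sells) and \emph{monotone} (expected surplus is non-decreasing in value). On the negative side, they show that $\alpha<1.5$ is impossible in general, and that buyer-optimal schemes achieve no constant $\alpha$. To our knowledge, these bounds have not been improved since.

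\subsection{Our Results}

Their work leaves the following question open:
\begin{quote}
What is the smallest $\alpha$ for which every prior has an $\alpha$-majorized scheme, and how much total consumer surplus must such a scheme give up?
\end{quote}
We answer both parts exactly.

\begin{theorem}[formally stated as Theorems~\ref{thm:main} and~\ref{thm:lb}]\label{thm:intro}
Every prior on $n$ values has an efficient, monotone, $2$-majorized signaling scheme, which can be computed with $O(n^2)$ arithmetic operations. For every $\alpha<2$, some prior on three values has no $\alpha$-majorized scheme at all.
\end{theorem}

In particular, requiring efficiency and monotonicity does not worsen the optimal factor. In our scheme, buyers with higher values also pay more in expectation. Appendix~\ref{app:general} removes the assumption of finite support from the existence statement.

\begin{theorem}[formally stated as Theorem~\ref{thm:tradeoff}]
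For every $\alpha\ge2$, every finitely supported prior has an efficient, monotone, $\alpha$-majorized scheme with at least a $1-1/\alpha$ fraction of the optimal consumer surplus. For no $\alpha$ can this fraction be increased.
\end{theorem}

The factor $8$ of \citet{BMSW24} is a product of three factors of $2$. The first comes from splitting the buyers of each value equally into \emph{givers}, who hold prices down for others, and \emph{takers}, who benefit from those prices. The second comes from the analysis of signals supported on two values. The third comes from smoothing the resulting scheme to make it monotone.

We keep their split, their upper bound on the surplus of the lowest-valued buyers, and their use of ironing, and we remove the last two losses. We iron the upper bound itself, before any scheme is built. This assigns a target surplus, and hence a target price, to each value. The key observation is that the target prices are non-decreasing, as are the target surpluses. We then serve the takers from the highest value downward, using equal-revenue signals on many values. In such a signal, part of the surplus goes to the givers. Because the target prices are monotone, this part can always be credited against what the givers' own value class is still owed, so none of it is wasted. Every buyer ends up with exactly half of his target surplus. Our lower bound shows that this last factor of $2$ is unavoidable.

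\subsection{Related Work}

The model is an instance of Bayesian persuasion \citep{KG11}. Equal-revenue signals are the extremal markets of \citet{BBM15}, and ironing goes back to \citet{Myerson81}.

Distributional questions in this model have also been studied for a fixed objective. \citet*{AGB24} characterize the segmentations that are optimal for redistributive objectives favoring low-value buyers. They show that these price progressively and may leave the seller more than her monopoly revenue. Their three-type example displays, qualitatively, the same conflict between the middle and top values that drives the lower bounds of \citet{BMSW24} and ours. \citet{DS24} describe the set of welfare profiles that information policies can induce. Our concern is instead the best factor that a single scheme can achieve for all objectives.

The link between majorization and symmetric concave functions is classical \citep*{HLP52}, and its approximate form is due to \citet*{GMP05} and \citet{GM06}. Network flows and polymatroids have exactly majorized points \citep{Veinott71,DR89,Tamir95}. \citet*{BMSW25} and \citet*{BMSZ25} use this fact in persuasion problems where a receiver selects among agents. Our target surpluses are in the same spirit, since condition~\eqref{eq:hall} below is a cut condition for a flow on a line. Our proofs do not rely on these results.

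\section{Preliminaries}

\subsection{Basic Setting}

\paragraph{Seller and Buyers.}
Except in Appendix~\ref{app:general}, the prior $\nd$ places mass $f_j>0$ on value $v_j$, where $0<v_1<\dots<v_n$. We write $F_k=\sum_{j\le k}f_j$, with $F_0=0$. The quantile function $Q$ equals $v_j$ on $(F_{j-1},F_j]$. A buyer with value $v$ who is offered price $p$ buys when $v\ge p$, and obtains surplus $(v-p)^+$.

\paragraph{Signaling.}
It is convenient to leave posteriors unnormalized.

\begin{definition}[Signal; Signaling Scheme]
A \emph{signal} is a non-negative vector of masses on $v_1,\dots,v_n$. A \emph{signaling scheme} $\nz$ is a finite list of signals whose sum is $(f_1,\dots,f_n)$. A \emph{singleton} is a signal supported on one value.
\end{definition}

On each non-zero signal the seller posts a revenue-maximizing price, which is necessarily a value in its support. As in \citet{BMSW24}, she breaks ties toward the lowest price.\footnote{Our lower bounds hold for any tie-breaking rule, up to arbitrarily small perturbations, by the following argument, and so does the upper bound. In each signal of an efficient scheme, move an $\eps$ fraction of the mass above the lowest value into singletons. The lowest value becomes the unique optimal price, and every surplus is multiplied by $1-\eps$.} A scheme thus induces a random pair $(v,p)$ of a value and a price. Averaging the seller's optimality over the signals with the same price gives
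\begin{equation}\label{eq:obey}
p\cdot\Pr[v\ge p\mid p]\ \ge\ w\cdot\Pr[v\ge w\mid p]\qquad\text{for all }w>0.
\end{equation}
The expected surplus of value $v_j$ is $\cs_{v_j}(\nz)=\E[(v-p)^+\mid v=v_j]$, and the total consumer surplus is $\cs(\nz)=\sum_jf_j\cs_{v_j}(\nz)$. To \emph{mix} schemes, we scale their signals by weights that sum to one and concatenate the lists. Expected surpluses are linear under mixing.

\subsection{Performance Metrics of Signaling Schemes}

\paragraph{Efficiency, Monotonicity, and Buyer Optimality.}
A scheme is \emph{efficient} if $v\ge p$ always holds, and \emph{monotone} if $\cs_{v_j}(\nz)$ is non-decreasing in $j$. Let $\cs^*=\max_\nz\cs(\nz)$. A scheme attaining $\cs^*$ is \emph{buyer-optimal}. The seller can always ignore the signal, so any efficient scheme that holds her to the monopoly revenue is buyer-optimal.

\paragraph{Majorization.}
The \emph{surplus-mass function} $s_\nz$ equals $\cs_{v_j}(\nz)$ on $(F_{j-1},F_j]$. For an integrable $h\ge0$ on $(0,1]$ and $m\in[0,1]$, define the \emph{integration} and \emph{sorted prefix sums}
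\[
\pfv(h,m)=\int_0^m h(x)\dx,\qquad \pf(h,m)=\inf_{S\subseteq(0,1],\ |S|=m}\int_S h(x)\dx .
\]
The sorted prefix sum is the integral over $(0,m]$ of the non-decreasing rearrangement of $h$, so it is convex in $m$. It is at most $\pfv(h,m)$, with equality when $h$ is non-decreasing.

\begin{definition}[$\alpha$-Majorization]
A scheme $\nz$ is \emph{$\alpha$-majorized} if $\alpha\cdot\pf(s_\nz,m)\ge\pf(s_{\nz'},m)$ for every scheme $\nz'$ and every $m\in(0,1]$.
\end{definition}

\begin{proposition}[\citealp{HLP52,GM06}; see \citealp{BMSW24}, Proposition~2.15]\label{prop:welfare}
Let $\nd$ be the empirical distribution of a finite set of buyers, and let $\vec u(\nz)$ list their expected surpluses under $\nz$. Then $\nz$ is $\alpha$-majorized if and only if $\alpha\,\W(\vec u(\nz))\ge\W(\vec u(\nz'))$ for every scheme $\nz'$ and every non-negative, non-decreasing, symmetric, concave function $\W$.
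\end{proposition}

\section{Finding a $2$-Majorized Signaling Scheme}

We first choose a target price $r_j$ for each value $v_j$, and then build a scheme that delivers half of the corresponding surplus $v_j-r_j$. The two steps are connected by the following notion. For $w>0$, let
\[
V(w)=\sum_{j:\,v_j<w}f_jv_j .
\]

\begin{definition}[Admissible Prices]
A vector $(r_1,\dots,r_n)$ is \emph{admissible} if $r_1\le\dots\le r_n$, if $r_j\le v_j$ for all $j$, and if
\begin{equation}\label{eq:hall}
\sum_{j=1}^n f_j\,\bigl(\min\{v_j,w\}-r_j\bigr)^+\ \le\ V(w)\qquad\text{for all }w>0.
\end{equation}
\end{definition}

In Section~\ref{sec:target} we find admissible prices whose surpluses are at least as fair as those of any scheme.

\begin{lemma}\label{lem:target}
There are numbers $0\le\ts_1\le\dots\le\ts_n$, computable with $O(n^2)$ arithmetic operations, with the following properties. Here $\ts$ is the step function equal to $\ts_j$ on $(F_{j-1},F_j]$.
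\begin{enumerate}
\item $\pf(s_{\nz'},m)\le\pfv(\ts,m)$ for every scheme $\nz'$ and every $m\in(0,1]$.
\item The prices $r_j=v_j-\ts_j$ are admissible.
\end{enumerate}
\end{lemma}

In Sections~\ref{sec:alg} and~\ref{sec:analysis} we implement half of the surplus of any admissible vector.

\begin{lemma}\label{lem:implement}
For every admissible $(r_1,\dots,r_n)$, Algorithm~\ref{alg:pool} returns, with $O(n^2)$ arithmetic operations, an efficient scheme $\nz$ such that $\cs_{v_j}(\nz)=\frac12(v_j-r_j)$ for all $j$.
\end{lemma}

Together, the two lemmas give the main result.

\begin{theorem}\label{thm:main}
Every prior on $n$ values has an efficient, monotone, $2$-majorized scheme $\nz^*$ in which the expected payment is increasing in the buyer's value. It can be computed with $O(n^2)$ arithmetic operations. For rational input, such a scheme with at most $n$ signals can be computed in polynomial time.
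\end{theorem}

\subsection{Ironing the Upper Bound (Proof of Lemma~\ref{lem:target})}\label{sec:target}

\subsubsection{Bounding Prefix Sums}

For $0\le k\le n$, define
\[
\Phi_k(w)=V(w)+\sum_{j\le k}f_j(v_j-w)^+,\qquad B_k=\min_{w>0}\Phi_k(w).
\]
Clearly $B_0=0$ and $B_k\ge0$. For $k\ge1$, the function $\Phi_k$ is non-increasing on $(0,v_1]$ and on each $(v_{i-1},v_i]$, and $\Phi_k(w)\ge\Phi_k(v_k)$ for $w>v_k$. The minimum is therefore attained at one of $v_1,\dots,v_k$, and
\begin{equation}\label{eq:B}
B_k=\sum_{j\le k}f_jv_j-\max_{i\le k}\ v_i\sum_{j=i}^kf_j .
\end{equation}
The bound $\pfv(s_{\nz'},F_k)\le B_k$ is Lemma~3.8 of \citet{BMSW24}. We give a short proof in a form that does not use finite support.

\begin{lemma}\label{lem:cut}
For every scheme $\nz'$, every $m\in(0,1]$ and every $w>0$,
\[
\pfv(s_{\nz'},m)\le\E\bigl[v\,\one[v<w]\bigr]+\int_0^m(Q(x)-w)^+\dx .
\]
In particular, $\pfv(s_{\nz'},F_k)\le B_k$ for all $k$.
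\end{lemma}

\begin{proof}
If $p\ge w$, then $(\min\{v,w\}-p)^+=0$. If $p<w$, then
\[
(\min\{v,w\}-p)^+=v\,\one[p\le v<w]+w\,\one[v\ge w]-p\,\one[v\ge p].
\]
By \eqref{eq:obey}, the last two terms together have non-positive expectation given $p$. Hence $\E[(\min\{v,w\}-p)^+]\le\E[v\,\one[v<w]]$.

Now write $v=Q(X)$ with $X$ uniform on $(0,1)$, and draw $p$ given $v$ independently of $X$. Then $\pfv(s_{\nz'},m)=\E[\one[X\le m](v-p)^+]$. The lemma follows from
\[
\one[X\le m](v-p)^+\le(\min\{v,w\}-p)^++\one[X\le m](v-w)^+.\qedhere
\]
\end{proof}

\subsubsection{Ironing}

Let $\tB$ be the largest convex function on $[0,1]$ with $\tB(F_k)\le B_k$ for $k=0,\dots,n$. It is piecewise linear and non-negative, and $\tB(0)=0$. Its kinks lie among the $F_k$, and $\tB(F_k)=B_k$ at every kink. Let $\ts_j$ be its slope on $[F_{j-1},F_j]$. Then $0\le\ts_1\le\dots\le\ts_n$ and $\pfv(\ts,m)=\tB(m)$. By \eqref{eq:B}, the slopes can be computed with $O(n^2)$ operations.

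For any scheme $\nz'$, the function $m\mapsto\pf(s_{\nz'},m)$ is convex, and by Lemma~\ref{lem:cut} it is at most $B_k$ at $F_k$. It is therefore at most $\tB$. This proves the first part of Lemma~\ref{lem:target}.

\subsubsection{The Target Prices Are Admissible}

Let $r_j=v_j-\ts_j\le v_j$. By construction,
\begin{equation}\label{eq:below}
\sum_{j\le k}f_j\ts_j=\tB(F_k)\le\Phi_k(w)\qquad\text{for all }0\le k\le n\text{ and }w>0.
\end{equation}

We first show that $r_k\le r_{k+1}$ for $1\le k<n$. This is clear if $\ts_k=\ts_{k+1}$. Otherwise $F_k$ is a kink, so \eqref{eq:below} holds with equality for $k$ and some $w$. Subtract this equality from \eqref{eq:below} for $k-1$ and for $k+1$, with the same $w$. We obtain
\[
\ts_k\ge(v_k-w)^+\qquad\text{and}\qquad\ts_{k+1}\le(v_{k+1}-w)^+ .
\]
Therefore $r_k\le\min\{v_k,w\}\le\min\{v_{k+1},w\}\le r_{k+1}$.

To prove \eqref{eq:hall}, fix $w>0$. Since the $r_j$ are non-decreasing, the indices with $r_j<w$ form a prefix $\{1,\dots,k\}$, possibly empty. The terms of \eqref{eq:hall} with $j>k$ vanish. For $j\le k$ we have $0\le\min\{v_j,w\}-r_j=\ts_j-(v_j-w)^+$. So the left side of \eqref{eq:hall} equals $\sum_{j\le k}f_j\ts_j-\sum_{j\le k}f_j(v_j-w)^+$, which is at most $V(w)$ by \eqref{eq:below}. This completes the proof of Lemma~\ref{lem:target}.\qed

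\begin{example}[Running example]\label{ex:run}
Take the uniform prior on $\langle1,2,5,6\rangle$, used as an example by \citet{BMSW24}. Here $\langle B_1,\dots,B_4\rangle=\frac14\langle0,1,3,4\rangle$, so the slopes before ironing are $\langle0,1,2,1\rangle$. Ironing gives $\ts=\langle0,1,\frac32,\frac32\rangle$ and $r=\langle1,1,\frac72,\frac92\rangle$.
\end{example}

\subsection{Construction of the Scheme}\label{sec:alg}

For a set of values $A=\{a_0<\dots<a_\ell\}$, the \emph{equal-revenue signal} $\ER_A$ has mass $1/a_i-1/a_{i+1}$ on $a_i$ for $i<\ell$, and mass $1/a_\ell$ on $a_\ell$. Each price in $A$ earns revenue $1$ on this signal, so the seller posts $a_0$. A target price need not be a value in the support, so we reach it on average by using two such signals.

\begin{definition}[Bundle]
Let $A=\{a_0<\dots<a_\ell\}$ with $\ell\ge1$, and let $a_0\le\rho<a_1$. Put $\lambda=\frac{a_1-\rho}{a_1-a_0}\in(0,1]$. The \emph{$(A,\rho)$-bundle} is the pair of signals $\lambda a_\ell\,\ER_A$ and $(1-\lambda)a_\ell\,\ER_{A\setminus\{a_0\}}$. Its total masses on $a_0,\dots,a_\ell$ are
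\begin{equation}\label{eq:x}
x_0=\frac{a_\ell(a_1-\rho)}{a_0a_1},\qquad x_i=\frac{a_\ell}{a_i}-\frac{a_\ell}{a_{i+1}}\quad(1\le i<\ell),\qquad x_\ell=1.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:bundle}
In the $(A,\rho)$-bundle every buyer buys. Value $a_0$ receives no surplus, and value $a_i$ receives total surplus $x_i(a_i-\rho)$ for $1\le i\le\ell$. Moreover,
\begin{equation}\label{eq:balance}
\sum_{i=1}^\ell x_i\bigl(\min\{a_i,a_k\}-\rho\bigr)=\sum_{i=0}^{k-1}x_ia_i\qquad\text{for }k=1,\dots,\ell.
\end{equation}
\end{lemma}

\begin{proof}
The two signals are priced at $a_0$ and $a_1$. For $i\ge1$, the mass $x_i$ is divided between them in the ratio $\lambda:1-\lambda$, so it pays $\lambda a_0+(1-\lambda)a_1=\rho$ on average. Next, $\sum_{i=k}^\ell x_i=a_\ell/a_k$ for every $k\ge1$. The left side of \eqref{eq:balance} therefore equals
\[
\sum_{i=1}^{k-1}x_ia_i+a_\ell-\rho\,\frac{a_\ell}{a_1}=\sum_{i=1}^{k-1}x_ia_i+x_0a_0.\qedhere
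\]
\end{proof}

Algorithm~\ref{alg:pool} splits the mass of each value $v_j$ into two halves. The taker half is used only as the top value of a bundle. The giver half is a \emph{reserve} $g_j$ that supplies the lower values of bundles. The variable $d_j$ records the total surplus still owed to value $v_j$. When $a=v_h$, we also write $g(a)$ and $d(a)$ for $g_h$ and $d_h$. We call the pass of the outer loop with index $j$ \emph{phase $j$}.

\begin{algorithm}[ht]
\SetKwInput{KwData}{Input}
\SetKwInput{KwResult}{Output}
\caption{Top-Down Pooling}\label{alg:pool}
\KwData{A prior $\nd$ and admissible prices $(r_1,\dots,r_n)$.}
\KwResult{A signaling scheme $\nz$.}
$\nz\gets\varnothing$; \ $g_j\gets f_j/2$ and $d_j\gets f_j(v_j-r_j)/2$ for all $j$\;
\For{$j=n,n-1,\dots,1$}{
  $t\gets f_j/2$; \ $\rho\gets v_j-d_j/t$\;
  \While{$t>0$ \textnormal{and} $\rho<v_j$}{
    Let $a_0$ be the largest value that is at most $\rho$ and has positive reserve\;
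    Let $a_1<\dots<a_{\ell-1}$ be the values in $(\rho,v_j)$ with positive reserve (possibly none), and let $a_\ell=v_j$\;
    Compute $x_0,\dots,x_\ell$ by \eqref{eq:x}, and set $\tau\gets\min\{t,\ \min_{0\le i<\ell}g(a_i)/x_i\}$\;
    Add the $(\{a_0,\dots,a_\ell\},\rho)$-bundle, scaled by $\tau$, to $\nz$\;
    $t\gets t-\tau$; \ $g(a_i)\gets g(a_i)-\tau x_i$ for $0\le i<\ell$\;
    $d(a_i)\gets d(a_i)-\tau x_i(a_i-\rho)$ for $1\le i\le\ell$\;
  }
}
Add all unused mass to $\nz$ as singletons\;
\end{algorithm}

\begin{example}
We continue Example~\ref{ex:run}, measuring mass in units of $1/8$ so that each value has mass $2$. The algorithm produces the following signals.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|cccc|c}
taker & $\rho$ & value $1$ & value $2$ & value $5$ & value $6$ & price\\\hline
$6$ & $9/2$ & & $3/10$ & $1/30$ & $1/6$ & $2$\\
 & & & & $1/6$ & $5/6$ & $5$\\\hline
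$5$ & $18/5$ & & $7/10$ & $7/15$ & & $2$\\
 & & & & $8/15$ & & $5$\\\hline
$2$ & $1$ & $1$ & $1$ & & & $1$
\end{tabular}
\end{center}
The givers of value $5$ collect surplus in the first bundle, which is why that value is later served at $18/5$ instead of $r_3=7/2$. The remaining mass goes to singletons. The expected surpluses are $\langle0,\frac12,\frac34,\frac34\rangle=\ts/2$.
\end{example}

\subsection{Analysis: Proof of Lemma~\ref{lem:implement}}\label{sec:analysis}

We must show that $a_0$ always exists and that no value is overpaid. To do so, we itemize the debts $d_h$ in a ledger, which is used only in the analysis.

A \emph{claim} is a triple $(v_h,y,q)$ of a value, a mass $y\ge0$, and a price $q$. Its \emph{amount} is $y(v_h-q)$, and its \emph{load} at $w>0$ is $y(\min\{v_h,w\}-q)^+$. Let $L(w)$ be the total load of the claims in the ledger, and define the \emph{supply}
\[
C(w)=\sum_{h:\,v_h<w}g_hv_h .
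\]
Initially the ledger holds the claim $(v_h,f_h/2,r_h)$ for each $h$. We maintain three invariants.
\begin{enumerate}
\item[(I1)] The claims of value $v_h$ have prices in $[r_h,v_h]$, and their amounts sum to $d_h$.
\item[(I2)] Until phase $h$ begins, the claims of value $v_h$ have total mass $f_h/2$, and one of them, called \emph{fresh}, is $(v_h,g_h,r_h)$.
\item[(I3)] $L(w)\le C(w)$ for all $w>0$.
\end{enumerate}
All three hold initially, since (I3) is then \eqref{eq:hall} divided by two. Taking $w=v_1$ in \eqref{eq:hall} also shows that $r_h\ge v_1>0$ for all $h$.

\paragraph{Starting a phase.}
When phase $j$ begins, we merge the claims of value $v_j$ into one claim, whose price is the mass-weighted average of their prices. By (I1) and (I2), the merged claim is $(v_j,t,\rho)$, with $t$ and $\rho$ as set by the algorithm, and
\begin{equation}\label{eq:rho}
r_j\le\rho\le v_j .
\end{equation}
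Merging preserves the total amount. It increases no load, because $(\min\{v_j,w\}-q)^+$ is convex in $q$. So the invariants persist. Throughout phase $j$, the only claim of value $v_j$ will be $(v_j,t,\rho)$.

\begin{lemma}\label{lem:step}
If the invariants hold at the start of an iteration of the while loop, then $a_0$ exists, and the ledger can be updated so that they hold at the end of the iteration.
\end{lemma}

\begin{proof}
Choose $w>\rho$ so that no value lies in $(\rho,w)$. Since $t>0$ and $\rho<v_j$, the claim $(v_j,t,\rho)$ has positive load at $w$. By (I3) we have $C(w)>0$, so some value that is at most $\rho$ has positive reserve. Thus $a_0$ exists.

We update the ledger as follows.
\begin{itemize}
\item Reduce the mass of the claim of value $a_\ell=v_j$ by $\tau$.
\item For $1\le i<\ell$, with $a_i=v_h$, split mass $\tau x_i$ off the fresh claim of $v_h$, and raise the price of this piece from $r_h$ to $r_h+a_i-\rho$.
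\item Split mass $\tau x_0$ off the fresh claim of $a_0$, leaving its price unchanged.
\end{itemize}
The values $a_0,\dots,a_{\ell-1}$ are below $v_j$, so their phases have not begun. By (I2) and the choice of $\tau$, their fresh claims have enough mass, and (I2) is preserved.

For $1\le i\le\ell$, the total amount of value $a_i$ falls by $\tau x_i(a_i-\rho)$, exactly as $d(a_i)$ does. For $1\le i<\ell$ and $a_i=v_h$, monotonicity of the target prices and \eqref{eq:rho} give
\begin{equation}\label{eq:key}
r_h\le r_j\le\rho<a_i .
\end{equation}
The raised price $r_h+a_i-\rho$ therefore lies in $[r_h,v_h]$, and (I1) is preserved.

It remains to check (I3). Let $L'$ and $C'$ denote the load and supply after the iteration. No load increases, so $L'\le L$. Fix $w>\rho$. The load of the claim of value $a_\ell$ falls by $\tau x_\ell(\min\{a_\ell,w\}-\rho)$. For $1\le i<\ell$ and $a_i=v_h$, the load of the repriced piece falls by
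\[
\tau x_i\cdot\min\bigl\{\min\{a_i,w\}-r_h,\ a_i-\rho\bigr\}\ \ge\ \tau x_i\bigl(\min\{a_i,w\}-\rho\bigr),
\]
where we used \eqref{eq:key}. Hence, for $w>\rho$,
\begin{equation}\label{eq:drop}
L(w)-L'(w)\ge\tau\sum_{i=1}^\ell x_i\bigl(\min\{a_i,w\}-\rho\bigr),\qquad
C(w)-C'(w)=\tau\sum_{0\le i<\ell:\ a_i<w}x_ia_i .
\end{equation}
We distinguish four cases.
\begin{enumerate}
\item If $w\le a_0$, then $L'(w)\le L(w)\le C(w)=C'(w)$.
\item If $w=a_k$ with $1\le k\le\ell$, the two sums in \eqref{eq:drop} are equal by \eqref{eq:balance}. So $L'(w)\le C'(w)$.
\item If $w>a_\ell$, both sums in \eqref{eq:drop} are the same as at $a_\ell$. Again $L'(w)\le C'(w)$.
\item If $a_{k-1}<w<a_k$ with $1\le k\le\ell$, then no value in $[w,a_k)$ has positive reserve, by the choice of the $a_i$. Loads are non-decreasing in $w$, so Case~2 gives $L'(w)\le L'(a_k)\le C'(a_k)=C'(w)$.\qedhere
\end{enumerate}
\end{proof}

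\begin{proof}[Proof of Lemma~\ref{lem:implement}]
By Lemma~\ref{lem:step}, every step is well defined. Each iteration of the while loop either ends its phase or exhausts a reserve. There are thus at most $2n$ iterations, each taking $O(n)$ operations.

The bundles use at most $f_j/2$ of value $v_j$ as takers and at most $f_j/2$ as givers, so the output is a signaling scheme. It is efficient, because it consists of equal-revenue signals and singletons.

By Lemma~\ref{lem:bundle}, each decrease of $d_j$ equals the surplus that value $v_j$ receives in the bundle just added. At the end of phase $j$, we have $d_j=t(v_j-\rho)=0$ by (I1) and \eqref{eq:rho}. Later bundles involve only smaller values, and singletons give no surplus. Value $v_j$ therefore receives total surplus exactly $f_j(v_j-r_j)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:implement} to the prices from Lemma~\ref{lem:target}, and call the resulting scheme $\nz^*$. It is efficient and satisfies $s_{\nz^*}=\ts/2$, so it is monotone. A buyer with value $v_j$ pays $(v_j+r_j)/2$ in expectation, which is increasing in $j$. For every scheme $\nz'$ and every $m$,
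\[
\pf(s_{\nz'},m)\le\pfv(\ts,m)=2\cdot\pfv(s_{\nz^*},m)=2\cdot\pf(s_{\nz^*},m).
\]
Hence $\nz^*$ is $2$-majorized. The two lemmas give the operation count.

For the last assertion, merge the signals of $\nz^*$ that have the same price. If $z_{ij}\ge0$ denotes the mass of value $v_j$ that is offered price $v_i$, for $i\le j$, then
\[
\sum_{i\le j}z_{ij}=f_j,\qquad
\sum_{i\le j}z_{ij}(v_j-v_i)=\tfrac12f_j\ts_j,\qquad
v_i\sum_{j\ge i}z_{ij}\ge v_k\sum_{j\ge k}z_{ij}\quad(k>i).
\]
Conversely, every non-negative solution of this system is an efficient scheme with at most $n$ signals and surpluses $\ts/2$. The system is feasible, and for rational input it has polynomial size, so linear programming solves it in polynomial time.\qed

\section{Lower Bounds}

One family of priors shows that both the factor $2$ and the trade-off with total surplus are optimal. Three values are the fewest possible, since on two values any buyer-optimal scheme is $1$-majorized. In our priors, a buyer of the middle value can either take from the bottom value or give to the top value, and he can almost never do both.

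For an integer $N\ge2$, let $\nd_N$ be the empirical distribution of the following population.
\begin{center}
\begin{tabular}{l|ccc}
value & $v_1=N^2$ & $v_2=N^2+1$ & $v_3=N^2+N+1$\\\hline
number of buyers & $1$ & $N^2$ & $N(N^2+1)$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:hard}
For $\alpha\ge1$, every $\alpha$-majorized scheme $\nz$ for $\nd_N$ satisfies
\[
\frac{\cs(\nz)}{\cs^*}\le1-\frac1\alpha+\frac3N .
\]
\end{lemma}

\begin{proof}
We measure mass in numbers of buyers, and begin with two benchmark schemes.
\begin{itemize}
\item The first pools all buyers of values $v_1$ and $v_2$, and reveals the rest. In the pool, both prices earn $N^2(N^2+1)$. The expected surpluses are $\langle0,1,0\rangle$.
\item The second pools all buyers of values $v_2$ and $v_3$, and reveals the rest. In the pool, both prices earn $N(N^2+1)(N^2+N+1)$. The expected surpluses are $\langle0,0,N\rangle$.
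\end{itemize}
The second scheme shows that the optimal total surplus is at least $N^2(N^2+1)$. Mixing the two with weights $\frac N{N+1}$ and $\frac1{N+1}$ gives the surpluses $\langle0,\frac N{N+1},\frac N{N+1}\rangle$.

Let $\theta$ be the fraction of the buyers of value $v_2$ who are offered price $v_1$ under $\nz$. Then $\cs_{v_1}(\nz)=0$ and $\cs_{v_2}(\nz)=\theta$. Comparing $\nz$ with the mixture at $m=F_2$ gives $\alpha\theta\ge\frac N{N+1}$, and hence
\begin{equation}\label{eq:theta}
\theta\ge\frac1\alpha-\frac1N .
\end{equation}

Let $z$ and $z'$ be the masses of value $v_3$ that are offered $v_1$ and $v_2$, respectively. When the seller offers $v_1$, she weakly prefers it to $v_2$. There is only one buyer of value $v_1$, so $v_1(1+\theta N^2+z)\ge v_2(\theta N^2+z)$. That is,
\[
z\le(1-\theta)N^2 .
\]
When she offers $v_2$, she weakly prefers it to $v_3$. At most $(1-\theta)N^2$ buyers of value $v_2$ are offered $v_2$, so $v_2\bigl((1-\theta)N^2+z'\bigr)\ge v_3z'$. That is,
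\[
Nz'\le(1-\theta)N^2(N^2+1).
\]
The total surplus under $\nz$ is therefore
\[
\theta N^2+(N+1)z+Nz'\ \le\ N^2(N+1)+(1-\theta)N^2(N^2+1).
\]
Dividing by $N^2(N^2+1)$ gives $\cs(\nz)/\cs^*\le1-\theta+2/N$. Now apply \eqref{eq:theta}.
\end{proof}

\subsection{The Factor $2$ Is Optimal}

\begin{theorem}\label{thm:lb}
For every $\alpha<2$, some prior on three values has no $\alpha$-majorized scheme.
\end{theorem}

\begin{proof}
We may assume $\alpha\ge1$. Taking $m=1$ in the definition, an $\alpha$-majorized scheme has $\cs(\nz)\ge\cs^*/\alpha$. For $\nd_N$, Lemma~\ref{lem:hard} then gives $2/\alpha\le1+3/N$. This fails when $N$ is large.
\end{proof}

\subsection{The Trade-off between Approximate Majorization and Buyer Optimality}

\begin{theorem}\label{thm:tradeoff}
Let $\alpha\ge2$. Every finitely supported prior has an efficient, monotone, $\alpha$-majorized scheme $\nz$ with $\cs(\nz)\ge(1-1/\alpha)\,\cs^*$. For every $\beta>1-1/\alpha$, some prior on three values has no $\alpha$-majorized scheme with $\cs(\nz)\ge\beta\,\cs^*$.
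\end{theorem}

\begin{proof}
The second statement is Lemma~\ref{lem:hard} with $N$ large.

For the first, we need a scheme $\nz^{\mathrm B}$ that is efficient, monotone and buyer-optimal. The direct segmentation of \citet{BBM15} has these properties, as we now verify. Let $G_i=\sum_{j\ge i}f_j$, and let $v_k$ be a monopoly price, with revenue $R=v_kG_k$. For $i\le k$, put
\[
c_i=\frac{v_if_i}{R-v_iG_{i+1}},\qquad b_i=\prod_{h<i}(1-c_h).
\]
Since $v_iG_i\le R$, we have $0<c_i\le1$, and $c_k=1$. The $i$th signal has mass $b_if_i$ on $v_i$ and mass $b_ic_if_j$ on each $v_j$ with $j>i$. These $k$ signals sum to the prior. In the $i$th signal, the prices $v_i$ and $v_k$ both earn $b_ic_iR$, and no price earns more. So the scheme is efficient and its revenue is $R$, which makes it buyer-optimal. The expected surplus of $v_j$ is $\sum_{i\le k}b_ic_i(v_j-v_i)^+$, which is non-decreasing in $j$.

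Let $\nz$ mix $\nz^*$ and $\nz^{\mathrm B}$ with weights $2/\alpha$ and $1-2/\alpha$. It is efficient and monotone. Since $s_\nz\ge\frac2\alpha s_{\nz^*}$ pointwise, it is $\alpha$-majorized. Finally,
\[
\cs(\nz)\ge\frac2\alpha\cdot\frac{\cs^*}2+\Bigl(1-\frac2\alpha\Bigr)\cs^*=\Bigl(1-\frac1\alpha\Bigr)\cs^*.\qedhere
\]
\end{proof}

\appendix
\section{Arbitrary Priors}\label{app:general}

Let $\nd$ be any distribution on $(0,\infty)$ with finite mean, and let $Q$ be its quantile function. A \emph{scheme} is now a joint law of $(v,p)$, with $v\sim\nd$ and $p>0$, such that \eqref{eq:obey} holds almost surely. Every signal structure with a measurable optimal pricing rule induces such a law. We set $s_\nz(x)=\E[(v-p)^+\mid v=Q(x)]$, and call $\nz$ monotone if $s_\nz$ agrees almost everywhere with a non-decreasing function. The prefix sums are defined as before, and the first assertion of Lemma~\ref{lem:cut} holds with the same proof.

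\begin{theorem}
Every prior on $(0,\infty)$ with finite mean has an efficient, monotone, $2$-majorized scheme in which the seller always posts her lowest optimal price.
\end{theorem}

\begin{proof}
For an integer $N\ge1$, round values by
\[
\varphi_N(v)=\min\bigl\{N,\ \max\{1,\lfloor Nv\rfloor\}/N\bigr\}.
\]
This map is non-decreasing, has finite range, and satisfies $\varphi_N(v)\le v+1/N$. By dominated convergence, $\eta_N=\E|v-\varphi_N(v)|\to0$. The law $\nd^N$ of $\varphi_N(v)$ has quantile function $\varphi_N\circ Q$ almost everywhere. Let $\tB_N$ be the convex function of Section~\ref{sec:target} for $\nd^N$.

\emph{Step 1: The benchmark.}
Let $\nz'$ be a scheme for $\nd$, and let $F_k$ and $B_k$ refer to $\nd^N$. For $k\ge1$, choose a value $w$ of $\nd^N$ that attains the minimum defining $B_k$. If $v<w$, then $\varphi_N(v)<w$ or $v<1/N$. Hence
\[
\E\bigl[v\,\one[v<w]\bigr]\le\E\bigl[\varphi_N(v)\,\one[\varphi_N(v)<w]\bigr]+\eta_N+1/N .
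\]
Also, $\int_0^{F_k}(Q(x)-w)^+\dx\le\int_0^{F_k}(\varphi_N(Q(x))-w)^+\dx+\eta_N$. Lemma~\ref{lem:cut} now gives $\pf(s_{\nz'},F_k)\le B_k+2\eta_N+1/N$. By convexity,
\begin{equation}\label{eq:gen}
\pf(s_{\nz'},m)\le\tB_N(m)+2\eta_N+1/N\qquad\text{for all }m.
\end{equation}

\emph{Step 2: The limit scheme.}
Draw $v\sim\nd$, and draw $p_N$ as the price that the scheme of Theorem~\ref{thm:main} for $\nd^N$ assigns to the value $\varphi_N(v)$. Since $0<p_N\le v+1/N$, the laws of $(v,p_N)$ are tight. Pass to a subsequence that converges weakly to the law of a pair $(v,p)$. Then $v\sim\nd$, and $0\le p\le v$ almost surely.

For every bounded measurable $h$ and every continuous $\psi$ of at most linear growth,
\begin{equation}\label{eq:limit}
\E[h(v)\psi(p_N)]\to\E[h(v)\psi(p)].
\end{equation}
For continuous $h$, this follows from weak convergence and uniform integrability. The general case follows by approximating $h$ in $L^1\bigl((1+v)\,\mathrm d\nd\bigr)$, since the law of $v$ does not depend on $N$.

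Let $w>0$ not be an atom of $\nd$, and let $\psi\ge0$ be continuous with compact support. Efficiency and \eqref{eq:obey} for $\nd^N$ give
\[
\E\bigl[\psi(p_N)\bigl(p_N-w\,\one[\varphi_N(v)\ge w]\bigr)\bigr]\ge0 .
\]
Since $\one[\varphi_N(v)\ge w]\to\one[v\ge w]$ almost surely, \eqref{eq:limit} yields $\E[\psi(p)(p-w\,\one[v\ge w])]\ge0$. So, almost surely, $p\ge w\Pr[v\ge w\mid p]$ for all $w$ in a countable dense set of non-atoms. By left continuity, this holds for all $w>0$. In particular $p>0$, because $v>0$. As $v\ge p$, the price $p$ earns exactly $p$, and every lower price earns less. Thus $(v,p)$ is an efficient scheme $\nz$ in which $p$ is the lowest optimal price.

\emph{Step 3: The guarantee.}
Write $v=Q(X)$ with $X$ uniform on $(0,1)$, and let $h_m(v)=\Pr[X\le m\mid v]$. The construction of the scheme for $\nd^N$ gives $\E[h_m(v)(\varphi_N(v)-p_N)]=\tB_N(m)/2$. By \eqref{eq:limit} and $\eta_N\to0$,
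\[
\pfv(s_\nz,m)=\E[h_m(v)(v-p)]=\lim_N\tB_N(m)/2 .
\]
A pointwise limit of convex functions is convex. So $\nz$ is monotone, and $\pf(s_\nz,m)=\pfv(s_\nz,m)$. Letting $N\to\infty$ along the subsequence in \eqref{eq:gen} gives $\pf(s_{\nz'},m)\le2\cdot\pf(s_\nz,m)$ for every $\nz'$ and every $m$.
\end{proof}

\end{document}
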